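\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mod}{\mathrm{Mod}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hull}{\mathcal{H}}
\newcommand{\B}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Random extensions up to the spectral radius]{Random extensions of surface groups are hyperbolic up to the spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many independent random walks of length $n$ on $\Mod(S)$ one can take before the extension of $\pi_1(S)$ by the subgroup they generate stops being hyperbolic. For a symmetric, finitely supported, generating measure the threshold is $\rho^{-n}$, where $\rho$ is the spectral radius of the walk on simple closed curves. This rests on a theorem for arbitrary nonelementary actions on hyperbolic spaces, with no moment assumption: $k$ walks fail to generate a quasi-isometrically embedded free group of rank $k$ with probability at most $k\rho^{n+o(n)}$, for an explicit exponent $\rho<1$. The resulting threshold is sharp, for free generation with linear translation lengths, whenever the measure has finite moments of all orders.
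\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a closed orientable surface of genus at least $2$, and let $F$ be a free group of finite rank at least $3$. Pulling back a subgroup $\Gamma\le\Mod(S)$ through the Birman exact sequence, or a subgroup $\Gamma\le\Out(F)$ through $\Aut(F)\to\Out(F)$, produces an extension
$$1\to\pi_1(S)\to E_\Gamma\to\Gamma\to1\qquad\text{or}\qquad1\to F\to E_\Gamma\to\Gamma\to1.$$
In both settings $E_\Gamma$ is hyperbolic as soon as an orbit map embeds $\Gamma$ quasi-isometrically in an appropriate hyperbolic graph.

Taylor and Tiozzo \cite{TT} proved that, for any nonelementary action on a hyperbolic space, the subgroup generated by the $n$th steps of $k$ independent random walks is quasi-isometrically embedded with probability tending to $1$. Choi \cite{Choi} later bounded the probability of failure by $Ke^{-n/K}$, for some $K$ and with no moment assumption. These results leave the following open.

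\begin{question}\label{q}
How fast can $k$ grow with $n$ before the conclusion fails? For fixed $k$, what is the exact exponential rate of failure?
\end{question}

We show that one exponent governs both parts of Question \ref{q}, and we compute it for the mapping class group.

\subsection{Results}
Throughout, $G$ is a countable group acting by isometries on a separable geodesic $\delta$-hyperbolic space $X$ with basepoint $o$, and $\mu$ is a nonelementary probability measure on $G$ (see Section \ref{sub:random}). We write $|g|=d(o,go)$ and $\tau(g)=\lim_m|g^m|/m$. Let $(w^1_n),(w_n^2),\dots$ be independent $\mu$-random walks, and put
$$\Gamma(n,k)=\langle w^1_n,\dots,w^k_n\rangle .$$
Call a $k$-tuple in $G$ \emph{$R$-Schottky} if it is a free basis of the subgroup it generates, the orbit map of this subgroup is a quasi-isometric embedding, and all its nontrivial elements have $\tau\ge R$.

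Our exponent measures how hard it is for random walks to bring two given geodesics together. An \emph{orbit segment} is a geodesic segment with endpoints in $Go$. Define $\rho=\rho(\mu,X)$ as the infimum of the $r>0$ for which there is $C\ge1$ such that
\begin{equation}\label{eq:rho}
\P[d(vA,hv'B)\le D]\le C^{1+D}r^{a+b}
\end{equation}
for all $D\ge 0$, all $h\in G$, all orbit segments $A,B$, and all integers $a,b\ge0$. Here $v,v'$ are independent, $v$ is distributed as $w_a$ or $w_a^{-1}$, and $v'$ is distributed as $w_b$ or $w_b^{-1}$.

\begin{theorem}\label{th:main}
We have $0<\rho<1$. For every $r>\rho$ there are $\epsilon>0$ and $n_0$ such that, for all $n\ge n_0$ and all $k\ge1$,
$$\P\big[(w_n^1,\dots,w_n^k)\text{ is not $\epsilon n$-Schottky}\big]\le k\,r^n .$$
\end{theorem}

No moment is assumed here. Under a moment condition, $\rho$ cannot be lowered.

\begin{theorem}\label{th:sharp}
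Suppose that $\sum_g\mu(g)|g|^p<\infty$ for all $p$. Let $0<r<\rho$ and $\epsilon>0$. If $k=k(n)\ge r^{-n}$, then the probability that $(w^1_n,\dots,w^k_n)$ is $\epsilon n$-Schottky tends to $0$ along a subsequence. If $\mu$ is also symmetric, this probability tends to $0$ along all $n$, and
\begin{equation}\label{eq:formula}
\rho=\lim_{\epsilon\to0}\lim_{n\to\infty}\P\big[|w_{2n}|\le2\epsilon n\big]^{1/2n}.
\end{equation}
\end{theorem}

In the symmetric case, \eqref{eq:formula} shows that the rate in Theorem \ref{th:main} is also optimal for fixed $k$. Some strengthening of quasi-isometric embedding is needed for a general converse, since every finitely generated subgroup of a free group is undistorted. For the mapping class group, however, hyperbolicity of the extension itself changes at the threshold.

\begin{theorem}[Random surface group extensions]\label{th:surface}
Let $\mu$ be a symmetric probability measure on $\Mod(S)$ whose support is finite and generating. Let
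$$\rho_S=\max_\alpha\lim_{n\to\infty}\P[w_{2n}\alpha=\alpha]^{1/2n},$$
the maximum being over essential simple closed curves. Then $\rho(\mu,\C(S))=\rho_S$, where $\C(S)$ is the curve graph, and the following hold.
\begin{enumerate}
\item If $k\le r^{-n}$ with $r>\rho_S$, then $\P[E_{\Gamma(n,k)}\text{ is hyperbolic}]\to1$.
\item If $k\ge r^{-n}$ with $r<\rho_S$, then $\P[E_{\Gamma(n,k)}\text{ is hyperbolic}]\to0$.
\item For fixed $k$ and even $n$, the probability that $E_{\Gamma(n,k)}$ is not hyperbolic is $\rho_S^{\,n+o(n)}$. So is the probability that $w_n$ is not pseudo-Anosov.
\end{enumerate}
\end{theorem}

For free groups we obtain the positive half of this statement, using the intersection graph $\I$ of Section \ref{sub:free}.

\begin{theorem}[Random free group extensions]\label{th:free}
Let $\mu$ be a nonelementary probability measure on $\Out(F)$. If $k\le r^{-n}$ with $r>\rho(\mu,\I)$, then $E_{\Gamma(n,k)}$ is hyperbolic with probability tending to $1$ exponentially fast.
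\end{theorem}
\begin{proof}
Apply Theorem \ref{th:main} with a number strictly between $\rho(\mu,\I)$ and $r$, and then Theorem \ref{th:DT}.
\end{proof}

\begin{remark}
The closest earlier result is Choi's \cite{Choi}, which also covers nonhyperbolic spaces with contracting isometries. Aoun and Sert \cite{AS} give explicit finite-time estimates for two walks to generate a free group, and Maher and Sisto \cite{MS} obtain algebraic refinements for acylindrical actions. When $k=1$, Maher \cite{Maher} proved exponential decay for non-pseudo-Anosov elements. For boundedly supported measures, Boulanger, Mathieu, Sert and Sisto \cite{BMSS} showed that $\tau(w_n)$ and $|w_n|$ have the same large deviation rate function.

The use of a spectral radius as a critical density, and the reduction to boundedly many random words by a local-to-global argument, go back to Gromov's density model and to Ollivier's work on random quotients of hyperbolic groups \cite{Oll}. Our induction is a coarse form of Nielsen reduction and Stallings folding. The proof that $\rho<1$ is a variant of Gou\"ezel's pivoting argument \cite{Gou}. The computation of $\rho$ for $\Mod(S)$ adapts the centroid method for the rapid decay property \cite{DS,BM}.
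\end{remark}

\begin{remark}
We do not know whether the moment hypothesis can be removed from Theorem \ref{th:sharp}. Nor do we determine the exact threshold for hyperbolicity of free group extensions.
\end{remark}

\subsection{Further applications}
Gilman, Miasnikov and Osin \cite{GMO} showed that a fixed number of random elements of a nonelementary hyperbolic group freely generate an undistorted subgroup. We can now say how many elements are allowed.

\begin{corollary}\label{c:hyp}
Let $G$ be a nonelementary hyperbolic group, and let $\mu$ be a symmetric generating measure with finite moments of all orders. Let $\rho_G=\lim\P[w_{2n}=1]^{1/2n}$. If $k\le r^{-n}$ with $r>\rho_G$, then with probability tending to $1$ the elements $w_n^1,\dots,w_n^k$ freely generate a quasiconvex subgroup. If $k\ge r^{-n}$ with $r<\rho_G$, then with probability tending to $1$ two of them coincide.
\end{corollary}
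\begin{proof}
Let $X$ be a Cayley graph. Balls grow at most exponentially and $\P[w_{2n}=g]\le\rho_G^{2n}$ for all $g$, so \eqref{eq:formula} gives $\rho=\rho_G$. Now use Theorem \ref{th:main} and Lemma \ref{lem:birthday}(2).
\end{proof}

Ordinary ping-pong needs each generator to keep an uncancelled middle, and this can fail well before coincidences appear. For uniform reduced words in a free group it fails above density $1/4$ \cite{BNW}, whereas coincidences begin at density $1/2$. Our proof therefore has to deal with generators that are cancelled completely.

\section{Background}
\subsection{Random walks}\label{sub:random}
A $\mu$-random walk is a sequence $w_n=a_1\cdots a_n$ whose \emph{increments} $a_i$ are independent with law $\mu$. Then $w_n^{-1}$ is distributed as the $n$th step of the walk driven by $\check\mu(g)=\mu(g^{-1})$. As in \cite{TT}, $\mu$ is \emph{nonelementary} if the semigroup generated by its support is a group containing two loxodromic isometries with disjoint fixed point sets in $\partial X$. We write $(y\cdot z)_x$ for the Gromov product.

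We use decay of shadows and positive drift \cite{MT} in the following form; see also \cite[Section 2.1]{TT}.

\begin{theorem}[Maher--Tiozzo]\label{th:MT}
For every $\eta>0$ there is $K$ such that $\P[(y\cdot w_n^{\pm1}o)_o>K]\le\eta$ for all $n$ and all $y\in Go$. Moreover $|w_n|\to\infty$ almost surely.
\end{theorem}

\subsection{Hyperbolic extensions of surface groups}\label{sub:surface}
The curve graph $\C(S)$ is hyperbolic, and the loxodromic elements of $\Mod(S)$ are the pseudo-Anosov classes \cite{MM1}.

\begin{theorem}[Farb--Mosher, Kent--Leininger, Hamenst\"adt \cite{FM,KL,H}]\label{th:cc}
For finitely generated $\Gamma\le\Mod(S)$, the group $E_\Gamma$ is hyperbolic if and only if the orbit map $\Gamma\to\C(S)$ is a quasi-isometric embedding.
\end{theorem}

In particular, $E_\Gamma$ is not hyperbolic if some infinite order element of $\Gamma$ fixes a curve.

Fix a complete marking, and use it to project each $x\in\Mod(S)$ to the curve graph $\C(Y)$ of each subsurface $Y$. Subsurfaces are essential and connected; we include annuli and $S$ itself, but not pairs of pants. Write $\pi_Y$ for the projection and $d_Y$ for the distance between projections. For a large constant $K$, let $\Hull(x,y)$ be the set of $m\in\Mod(S)$ such that, for every $Y$, the projection $\pi_Y(m)$ is within $K$ of a geodesic from $\pi_Y(x)$ to $\pi_Y(y)$. We need three standard facts, in which all bounds are uniform.

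\begin{enumerate}
\item[(S1)] If $Y\subsetneq Z$ and every vertex of a geodesic in $\C(Z)$ cuts $Y$, then the geodesic has bounded projection to $\C(Y)$ \cite{MM2}. If $Y$ and $Z$ overlap, then $\min\{d_Y(x,\partial Z),d_Z(x,\partial Y)\}$ is bounded \cite{Beh}.
\item[(S2)] A subset of $\Mod(S)$ whose projections all have bounded diameter is bounded \cite{MM2}. If $d_Z(x,\partial Y)$ is bounded over all $Z$ cut by $\partial Y$, then the marking of $x$ is at bounded distance from a marking containing $\partial Y$ \cite{BKMM}.
\item[(S3)] Every triple has a \emph{centroid} $\kappa(x,y,z)\in\Mod(S)$, whose projection to each $\C(Y)$ is close to a center of the projected triangle. It is coarsely Lipschitz in each variable. The number of points of $\Hull(x,y)$ within word distance $t$ of $x$ is bounded by a polynomial in $t$ that is independent of $x$ and $y$ \cite[Sections 3 and 4]{BM}.
\end{enumerate}

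\subsection{Hyperbolic extensions of free groups}\label{sub:free}
Let $\I$ be the intersection graph of $F$, as in \cite[Section 2.3]{TT}. It is hyperbolic, $\Out(F)$ acts on it nonelementarily, and the following holds.

\begin{theorem}[Dowdall--Taylor \cite{DT}]\label{th:DT}
If $\Gamma\le\Out(F)$ is finitely generated and the orbit map $\Gamma\to\I$ is a quasi-isometric embedding, then $E_\Gamma$ is hyperbolic.
\end{theorem}

\section{Proof of Theorem \ref{th:main}}
The idea is to absorb completely cancelled generators into a subgroup one at a time, and to play ping-pong over that subgroup. Each absorbed generator costs a factor of about $\rho^n$ in probability and contributes a factor $k$ to a union bound.

We use the following standard properties of hyperbolic spaces; see \cite{GH}, and \cite[Section 3.2]{Gou} for (H4).
\begin{enumerate}
\item[(H1)] The function $y\mapsto(x\cdot y)_o$ is $1$-Lipschitz. On a geodesic it exceeds its maximum at the endpoints by at most $O(\delta)$.
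\item[(H2)] A concatenation of $n\ge2$ geodesics passes within $O(\delta\log n)$ of every point of a geodesic joining its endpoints.
\item[(H3)] Let $H$ be $Q$-quasiconvex and let $\pi$ be a coarse nearest point projection to $H$. Up to errors depending only on $Q$ and $\delta$, the map $\pi$ is $1$-Lipschitz, and a geodesic from $x$ to a point within $D$ of $H$ passes within $D$ of $\pi(x)$. A geodesic that stays far enough from $H$ has bounded projection. In particular, if $y$ is far from $H$ and lies on a geodesic from $H$ to $x$, then $\pi(y)$ is close to $\pi(x)$.
\item[(H4)] If $(y_{i-1}\cdot y_{i+1})_{y_i}\le K$ and $d(y_i,y_{i+1})\ge2K+4\delta+1$ for all $i$, then $(y_0\cdot y_N)_{y_i}\le K+2\delta$ and $d(y_0,y_N)\ge\sum_i\big(d(y_i,y_{i+1})-2K-2\delta\big)$.
\end{enumerate}

\begin{lemma}\label{lem:chain}
Let $A_0,\dots,A_N$, $N\ge2$, be $Q$-quasiconvex sets with $A_{i-1}\cap A_i\neq\emptyset$ and $d(A_{i-1},A_{i+1})\ge D$, where $D$ is large in terms of $Q$ and $\delta$. Let $y_0\in A_0$ and $y_N\in A_N$. Then $[y_0,y_N]$ lies within $Q+O(\delta)$ of $\bigcup A_i$, and there are $y_i\in A_i$ with $d(y_i,y_{i+1})\ge4D/9$ and
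$$d(y_0,y_N)\ge\tfrac34\sum_i d(y_i,y_{i+1})\ge ND/3.$$
\end{lemma}
\begin{proof}
Pick $x_i\in A_{i-1}\cap A_i$. For $0<i<N$, pick $z_i\in[x_i,x_{i+1}]$ at distance at least $D/2$ from both $A_{i-1}$ and $A_{i+1}$. Put $z_0=y_0$ and $z_N=y_N$. The geodesics $[z_{i-1},x_i]$ and $[x_{i+1},z_{i+1}]$ stay within $Q$ of $A_{i-1}$ and $A_{i+1}$ respectively, hence far from $z_i$. Thinness of quadrilaterals gives $(z_{i-1}\cdot z_{i+1})_{z_i}=O(\delta)$. Apply (H4), and then move each $z_i$ a distance at most $Q$ into $A_i$.
\end{proof}

We apply this lemma to the images in $X$ of consecutive pieces of arcs in a tree. If the unions of two consecutive pieces are uniformly quasi-isometrically embedded, then so are the whole arcs. Indeed, the lower bound $4D/9$ absorbs the additive constant in each term of the sum.

Fix an integer $L\ge3$. In the rest of this section, $O(1)$ denotes a quantity bounded in terms of $\delta$ and $L$, and $R$ is large in terms of $\delta$ and $L$. Given $g_1,\dots,g_k\in G$, let $\Lambda$ be the free group on these $k$ symbols, acting on $X$ through $G$, and let $T$ be its Cayley tree. Let $\phi\colon T\to X$ be an equivariant map sending the edge $[1,g_i]$ to a geodesic $[o,g_io]$. For $J\subset\{1,\dots,k\}$, let $\Lambda_J$ and $T_J$ be the corresponding subgroup and subtree, and put $H_J=\phi(T_J)$.

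Let $Q_0<Q_1<\cdots$ be a sequence depending only on $\delta$, growing fast enough for Lemma \ref{lem:pingpong} below. A set $J$ with $|J|\le3L$ is \emph{good} if, with $Q=Q_{|J|}$:
\begin{enumerate}
\item[(G1)] $\phi$ is a quasi-isometric embedding on $T_J$;
\item[(G2)] $\tau(\gamma)\ge R$ for all $1\ne\gamma\in\Lambda_J$;
\item[(G3)] the image of every arc of $T_J$ is $Q$-quasiconvex;
\item[(G4)] the intersection of $H_J$ with any ball of radius $R/Q$ lies in the $Q$-neighborhood of a union of at most $Q$ orbit segments.
\end{enumerate}
The empty set is good. If $J$ is good, then $H_J$ is $Q$-quasiconvex, and each nontrivial element of $\Lambda_J$ moves every point of $X$ by at least $R$.

Let $I\subset J$, and let $\mathcal L$ be the set of \emph{letters} $g_i^{\pm1}$ with index $i\in J\setminus I$. For $s\in\mathcal L$, let $c(s)$ be the supremum of $(so\cdot y)_o$ over the points
\begin{equation}\label{eq:c}
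y=\gamma o\quad\text{or}\quad y=\gamma s'o,\qquad\gamma\in\Lambda_I,\ s'\in\mathcal L,
\end{equation}
where in the second case we require $(\gamma,s')\ne(1,s)$. We say that $i\in J\setminus I$ is \emph{covered over $I$ in $J$} if $c(g_i)+c(g_i^{-1})>|g_i|-12R$.

\begin{lemma}\label{lem:pingpong}
Let $I\subsetneq J$ with $|J|\le3L$. Suppose that $I$ is good and that no index is covered over $I$ in $J$. Then $J$ is good. Moreover, removing any open edge with index in $J\setminus I$ splits $T_J$ into two components whose images are at least $R$ apart.
\end{lemma}
\begin{proof}
The implicit constants in this proof depend only on $\delta$ and $Q_{|I|}$. For $s\in\mathcal L$, remove from $[o,so]$ an initial part of length $c(s)+4R$ and a final part of length $c(s^{-1})+4R$. What remains has length at least $4R$. Call the corresponding subarc of $[1,s]$, and each of its translates, a \emph{core}. Cutting $T_J$ along the cores leaves the translates of a subtree $V\supset T_I$.

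Let $f(y)=(so\cdot y)_o$. By (H1), $f\le c(s)+4R+O(1)$ on $\phi(V)$. The same bound for $s^{-1}$ shows that on $s\phi(V)$ we have
$$f\ge|s|-c(s^{-1})-4R-O(1)\ge c(s)+8R-O(1).$$
Also $f\ge c(s)+4R$ on the image of the core of $[1,s]$, while $f\le c(s)+O(1)$ on the image of every other core adjacent to $V$. Since $f$ is $1$-Lipschitz, cutting an arc of $T_J$ at the endpoints of cores produces a chain as in Lemma \ref{lem:chain}, with $D=3R$.

Any two consecutive pieces consist of an arc in a translate of $T_I$ and parts of at most two further edges. So (G1) and (G3) follow from the same properties of $I$. Lemma \ref{lem:chain} also shows that distinct translates of $V$ have images at least $2R$ apart, and likewise distinct cores. This gives the last assertion. If $\gamma\notin\Lambda_I$ is cyclically reduced, then $[1,\gamma^m]$ crosses at least $m$ cores, so $\tau(\gamma)\ge2R$. Thus (G2) holds.

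For (G4), a ball $\B$ of radius $R/Q_{|J|}$ meets the image of at most one core and of at most one translate of $V$, say $V$ itself. Let $\pi$ be the projection to $H_I$. Suppose that $y\in\B\cap\gamma[o,so]$, with $\gamma\in\Lambda_I$ and $s\in\mathcal L$, is not $O(1)$-close to $H_I$. By (H3), $\pi(y)$ is $O(1)$-close to $\gamma\pi(so)$. Since $\pi(\B)$ has diameter less than $R/2$, property (G2) for $I$ allows at most one such $\gamma$ for each $s$. The remaining points of $\B\cap\phi(V)$ are $O(1)$-close to $H_I$, and (G4) for $I$ accounts for them.
\end{proof}

A \emph{cascade of length $m$ in $J$} is a sequence of distinct indices $i_1,\dots,i_m\in J$ such that, for each $l\le m$, the set $\{i_1,\dots,i_{l-1}\}$ is good and $i_l$ is covered over it in $J$.

\begin{lemma}\label{lem:global}
Suppose that no $J$ with $1\le|J|\le3L$ has a cascade of length $|J|$, and that no $J$ with $L\le|J|\le3L$ has a cascade of length $|J|-2$. Then $(g_1,\dots,g_k)$ is $R/3$-Schottky.
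\end{lemma}
\begin{proof}
We first show by induction that every $J$ with $|J|\le3L$ is good. The indices of a longest cascade in $J$ form a proper subset $I$, which is good by induction. By maximality no index is covered over $I$, so Lemma \ref{lem:pingpong} applies. If $|J|\ge L$, then $|J\setminus I|\ge3$. In that case the edges of at least three indices separate $T_J$ as in Lemma \ref{lem:pingpong}.

Now cut a reduced word, from left to right, into maximal blocks involving at most $L$ indices. Every block except the last involves exactly $L$. Let $A_i$ be the image in $X$ of the $i$th block; it is $Q_L$-quasiconvex. Take edges $e$ and $e'$ in blocks $i-1$ and $i+1$. The subword from $e$ to $e'$ inclusive involves a set $J$ of indices with $L\le|J|\le3L$. One of its three separating indices differs from the indices of $e$ and $e'$, so it occurs strictly between them. Hence $d(A_{i-1},A_{i+1})\ge R$.

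Lemma \ref{lem:chain} now shows that $\phi$ is a quasi-isometric embedding, since there are only finitely many sets $J$. Let $\gamma\ne1$ be cyclically reduced. If it involves at most $L$ indices, then $\tau(\gamma)\ge R$. Otherwise $\gamma^m$ has more than $m$ blocks, and $\tau(\gamma)\ge R/3$. In particular $\Lambda$ acts faithfully.
\end{proof}

We turn to the probabilistic estimates.

\begin{lemma}\label{lem:positive}
We have $0<\rho<1$.
\end{lemma}
\begin{proof}
Since $\P[w_n=g^n]\ge\mu(g)^n$, we have $\rho>0$. We shall find $N$ such that, for the walks driven by $\mu$ and by $\check\mu$ and for all orbit segments $A,B$,
\begin{equation}\label{eq:pivot}
\P[d(A,w_{mN}B)<m/2]\le e^{-m}.
\end{equation}
Conditioning on the shorter walk in \eqref{eq:rho}, and on fewer than $N$ increments of the longer one, then gives $\rho\le e^{-1/(2N)}$.

Let $\eta$ be small, take $K$ from Theorem \ref{th:MT}, let $D_0$ be large in terms of $K$ and $\delta$, and choose $N$ with $\P[|w_N|<D_0]\le\eta$. Put $p_i=w_{iN}o$, $P_0=A$, $P_i=[p_{i-1},p_i]$ for $1\le i\le m$, and $P_{m+1}=w_{mN}B$. For $1\le i\le m$, say that $P_i$ \emph{conflicts} with an earlier $P_j$ if $d(p_{i-1},p_i)<D_0$ or if some endpoint $y$ of $P_j$ has $(y\cdot p_i)_{p_{i-1}}>K$. Say that it conflicts with a later $P_j$ if some endpoint $y$ of $P_j$ has $(y\cdot p_{i-1})_{p_i}>K$. The first event has probability at most $3\eta$ given the increments before $P_i$. The second has probability at most $2\eta$ given the increments after $P_i$, and does not involve those before it.

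Repeatedly delete the leftmost $P_i$, $1\le i\le m$, that conflicts with one of its current neighbors. A run of this procedure is described by a pointer that either advances, or deletes for one of two reasons and steps back. So there are at most $C_0^m$ runs, with $C_0$ absolute. A run with at least $m/2$ deletions has at least $m/4$ deletions for the same reason. Conditioning forwards or backwards in time accordingly, it has probability at most $(3\eta)^{m/4}$. For small $\eta$, these runs have total probability at most $e^{-m}$.

In any other run, at least $m/2$ of $P_1,\dots,P_m$ survive. By (H1), their midpoints, preceded by any point of $P_0$ and followed by any point of $P_{m+1}$, satisfy (H4) with constant $O(\delta)$. This proves \eqref{eq:pivot}.
\end{proof}

The next lemma replaces one segment in \eqref{eq:rho} by the whole hull of a good subgroup.

\begin{lemma}\label{lem:hull}
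Let $\rho<r<1$, let $C$ be as in \eqref{eq:rho}, and let $\eta,\epsilon>0$. For large $n$ the following holds with $R=\epsilon n$. If $H$ is a $G$-translate of $H_I$ for a fixed good set $I$, if $B$ is an orbit segment, and if $t\le n$, then
$$\P[d(H,w_tB)\le10R]\le C^{10R}e^{\eta n}r^t.$$
The same holds for the walk driven by $\check\mu$.
\end{lemma}
\begin{proof}
Put $\lambda=R/Q_{|I|}$. By (G4), the part of $H$ in a ball of radius $\lambda$ is covered by $O(1)$ balls of radius $\lambda/4$. For $x\in H$, quasiconvexity shows that each point of $H\cap\B(x,\ell+\lambda/2)$ is within $3\lambda/4$ of $H\cap\B(x,\ell)$. By induction and (G4), it follows that $H\cap\B(x,\ell)$ lies in the $O(1)$-neighborhood of $e^{O(1+\ell/R)}$ orbit segments.

The segment $B$ lies $O(\delta)$-close to the union of two orbit segments starting at $o$. At the cost of a constant factor, we may therefore assume that $B$ starts at $o$. Let $\Sigma_u=[w_{u-1}o,w_uo]$ for $u\le t$, and let $\Sigma_{t+1}=w_tB$. Let $\pi$ be the projection to $H$. Choose $D_1=O(1)$ so that geodesics avoiding the $D_1$-neighborhood of $H$ have projections of diameter at most $D_1$. Call a step $u\le t$ \emph{touching} if $d(\Sigma_u,H)\le D_1$, and \emph{long} if $\Sigma_u$ has length greater than $\sqrt n$. Mark the times $0$ and $t+1$. For each long step $u$, also mark the last touching step $\le u$ and the first touching step $\ge u$, when these exist.

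Let $u<u'$ be consecutive marks. Among the steps strictly between them, either none is long or none is touching. In both cases
$$d(\pi(w_uo),\pi(w_{u'-1}o))\le\sqrt n\,(u'-u).$$
On the event in question, (H3) therefore shows that $\Sigma_{u'}$ passes within $D'+O(1)$ of $H\cap\B\big(\pi(w_uo),\sqrt n\,(u'-u)\big)$. Here $D'=10R$ if $u'=t+1$, and $D'=0$ otherwise. Condition on the first $u$ increments and, if $u'\le t$, on the $u'$th. By \eqref{eq:rho} and the first paragraph, this last property has probability at most
$$e^{O(1+\sqrt n(u'-u)/R)}\,C^{D'+O(1)}\,r^{u'-u-1}.$$
Multiplying these bounds, the event occurs with a prescribed set of $m$ marks with probability at most $C_1^m e^{O(\sqrt n/\epsilon)}C^{10R}r^t$, where $C_1$ does not depend on $n$.

Fix $\theta>0$. For large $n$, the probability of more than $\theta n$ long steps is at most $2^n\mu\{|g|>\sqrt n\}^{\theta n}\le r^n$. Otherwise $m\le2\theta n+2$. For small $\theta$, the sum of $C_1^m$ over all such sets of marks is at most $e^{\eta n/2}$.
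\end{proof}

From now on $g_i=w_n^i$.

\begin{lemma}\label{lem:cascade}
Let $\rho<r<1$. There is $\epsilon>0$ such that the following holds for large $n$, with $R=\epsilon n$. For each $J$ with $|J|\le3L$ and each $m\ge1$, the probability that $J$ has a cascade of length $m$ is at most $r^{mn}$.
\end{lemma}
\begin{proof}
Each letter $s$ is a product of $n$ increments; the increments of $s^{-1}$ are those of $s$, inverted and in reverse order. Let $w^s_t$ be the product of the first $t$ of them. Put $\Sigma^s_t=[w^s_{t-1}o,w^s_to]$, with geodesics chosen so that $s\Sigma^{s^{-1}}_{n+1-t}=\Sigma^s_t$.

We reveal increments by a sequence of \emph{moves}, each of which makes an assertion. A move names a set $I\subset J$ whose increments have all been revealed, and asserts that $I$ is good. Writing $\pi$ for the projection to $H_I$, it also does one of the following.
\begin{itemize}
\item \emph{Type 1.} It names $(s,t)$, asserts that $d(\Sigma^s_t,H_I)\le10R$, and reveals the first $t$ increments of $s$.
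\item \emph{Type 2.} It names $(s,t,u)$ and $(s',t',u')$. We require that the first $u$ increments of $s$ and the first $u'$ of $s'$ have been revealed, and that no unrevealed increment is among both the first $t$ of $s$ and the first $t'$ of $s'$. The move asserts that some $\gamma\in\Lambda_I$ satisfies
\begin{equation}\label{eq:move}
d\big(\pi(w^s_uo),\gamma\pi(w^{s'}_{u'}o)\big)\le R/3\quad\text{and}\quad d(\Sigma^s_t,\gamma\Sigma^{s'}_{t'})\le10R.
\end{equation}
It reveals the first $t$ increments of $s$ and the first $t'$ of $s'$.
\end{itemize}

Fix $\rho<r_1<r$, let $C$ be the constant in \eqref{eq:rho} for $r_1$, and let $\eta>0$. We claim that if a move reveals $N$ new increments then, given the previously revealed ones, its assertion has probability at most
\begin{equation}\label{eq:cost}
C^{10R}e^{\eta n}r_1^{N-2}.
\end{equation}
Indeed, the unrevealed increments of each walk always form an interval. After conditioning on the $t$th increment of $s$, if it is unrevealed, we can write $\Sigma^s_t=xvB$. Here $x\in G$ and the orbit segment $B$ are known, and $v$ is the product of the remaining unrevealed increments among the first $t$. For type 1, apply Lemma \ref{lem:hull}. For type 2, property (G2) shows that at most one $\gamma$ satisfies the first inequality in \eqref{eq:move}. So $\gamma$ is determined by previously revealed increments, and \eqref{eq:rho} applies.

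We show below that if $i_1,\dots,i_m$ is a cascade, then some sequence of at most $M=3L(6L+6)$ moves, all with true assertions, reveals all increments of these $m$ walks. The number of such sequences is polynomial in $n$, and each determines in advance which increments it reveals. Hence the probability in the lemma is at most
$$n^{O(1)}\big(C^{10\epsilon n}e^{\eta n}r_1^{-2}\big)^Mr_1^{mn}.$$
This is at most $r^{mn}$ when $\eta$ and $\epsilon$ are small and $n$ is large.

Suppose then that all increments with index in $I=\{i_1,\dots,i_{l-1}\}$ have been revealed, and let $s=g_{i_l}$. For each letter $s'\in\mathcal L$, let $u(s')$ be the last $u$ with $d(\Sigma^{s'}_u,H_I)\le10R$. Reveal the first $u(s')$ increments of $s'$ by a move of type 1. By (H2) and (H3), the point $\pi(w^{s'}_{u(s')}o)$ is $O(1)$-close to $\pi(s'o)$.

Since $i_l$ is covered, there is $p\in[o,so]$ with $d(o,p)\le c(s)+6R$ and $d(p,so)\le c(s^{-1})+6R$. By (H2), some $\Sigma^s_t$ passes within $O(\log n)$ of $p$. It suffices to reveal the first $t$ increments of $s$ in at most three more moves, because the same argument applied to $s^{-1}$ reveals the others.

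We may assume that $t>u(s)$. Let $z\in[o,p]$ be at distance $\min\{d(o,p),c(s)\}$ from $o$. Then $d(z,\Sigma^s_t)\le7R$, and so $d(z,H_I)\ge3R$. By the definition of $c(s)$, the point $z$ is $O(1)$-close to $[o,y]$ for some $y$ as in \eqref{eq:c}. Since $H_I$ is quasiconvex, we must have $y=\gamma s'o$ with $(\gamma,s')\ne(1,s)$, and $z$ is $O(1)$-close to $\gamma[o,s'o]$. By (H3), $\pi(z)$ is $O(1)$-close to both $\pi(so)$ and $\gamma\pi(s'o)$. Thus $s'\ne s$ by (G2), and the first inequality of \eqref{eq:move} holds with $u=u(s)$ and $u'=u(s')$. Some $\gamma\Sigma^{s'}_{t'}$ passes within $O(\log n)$ of $z$. If $s'\ne s^{-1}$, one move of type 2 now reveals the required increments.

Suppose that $s'=s^{-1}$. Both $[o,so]$ and $\gamma[o,s'o]$ pass $O(1)$-close to every point of $[\pi(z),z]$. Take points $z_0=\pi(z),\dots,z_N=z$ along this geodesic, spaced at most $1$ apart. Choose $t_j,t'_j$ so that $\Sigma^s_{t_j}$ and $\gamma\Sigma^{s'}_{t'_j}$ pass within $O(\log n)$ of $z_j$, and put $t_{N+1}=t$ and $t'_{N+1}=t'_N$. Note that $t_0\le u(s)$ and $t_0'\le u(s')$. If $t_0+t_0'>n$, all increments of $s$ have already been revealed. If $t_{N+1}+t'_{N+1}\le n$, one move of type 2 suffices. Otherwise, choose $j$ with
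$$t_j+t_j'\le n<t_{j+1}+t'_{j+1}.$$
A move of type 2 reveals the first $t_j$ increments of $s$ and the first $t_j'$ of $s'$. Next, $\Sigma^s_{t_{j+1}}$ is within $10R$ of the revealed segment $\Sigma^s_{t_j}$. So a move of type 2 with both letters equal to $s$, with $u=u'=0$ and $\gamma=1$, reveals the first $t_{j+1}$ increments of $s$. A third such move reveals the first $t'_{j+1}$ increments of $s'$. All increments of $s$ are now revealed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random_placeholder}]
\renewcommand{\qedsymbol}{}
\end{proof}
\vspace{-2\baselineskip}

\begin{proof}[Proof of Theorem \ref{th:main}]
The first assertion is Lemma \ref{lem:positive}. For the second we may assume that $r<1$ and $kr^n\le1$. Choose $\rho<r_1<r$, and then $L\ge3$ with $(r_1/r)^L<r_1^2$. Apply Lemma \ref{lem:cascade} with $r_1$. By Lemma \ref{lem:global}, the probability that $(w^1_n,\dots,w^k_n)$ is not $\epsilon n/3$-Schottky is at most
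$$\sum_{j=1}^{3L}k^jr_1^{jn}+\sum_{j=L}^{3L}k^jr_1^{(j-2)n}\le3L\,kr^n\Big[(r_1/r)^n+\big((r_1/r)^Lr_1^{-2}\big)^n\Big].$$
For large $n$, independently of $k$, this is at most $kr^n$.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}
We begin with coarse versions of the Cauchy--Schwarz inequality and the birthday paradox.

\begin{lemma}\label{lem:birthday}
Let $Y,Z$ be independent discrete random points of a metric space, and let $Y',Z'$ be independent copies of them.
\begin{enumerate}
\item $\P[d(Y,Z)\le D]^2\le\P[d(Y,Y')\le2D]\,\P[d(Z,Z')\le2D]$.
\item Let $p=\P[d(Y,Y')\le D]$. Among $k$ independent copies of $Y$, some two are within $2D$ of each other with probability $1-O\big(1/(k\sqrt p)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f(y)=\P[d(Y,y)\le2D]$ and $f'(z)=\P[d(Z,z)\le2D]$, and let $\chi$ be the indicator of $d(Y,Z)\le D$. If $d(y,z)\le D$, then $f'(z)\ge\P[d(Z,y)\le D]$. Hence $\mathbb E[\chi f(Y)/f'(Z)]\le\mathbb Ef(Y)$. Symmetrically, $\mathbb E[\chi f'(Z)/f(Y)]\le\mathbb Ef'(Z)$. Now apply the Cauchy--Schwarz inequality.

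(2) If some ball of radius $D$ has mass at least $\sqrt p$, apply Chebyshev's inequality to the number of copies in that ball. Otherwise apply it to the number of pairs within distance $D$, which has mean $\binom k2p$ and variance at most $k^2p+k^3p^{3/2}$.
\end{proof}

Let $q_n(D)$ be the supremum of $\P[d(vx,v'x)\le D]^{1/2}$, where $x\in X$ and where $v,v'$ are independent, both distributed as $w_n$ or both as $w_n^{-1}$.

\begin{lemma}\label{lem:points}
Suppose that $\mu$ has finite moments of all orders. If $0<r<\rho$ and $\epsilon>0$, then $q_n(\epsilon n)\ge r^n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Suppose not. Then $q_n(D)\le C^{1+D}r^n$ for all $n$ and $D$, where $C$ denotes a constant that may increase during the proof. By Lemma \ref{lem:birthday}(1), inequality \eqref{eq:rho} holds when $A$ and $B$ are arbitrary single points of $X$. We extend it to segments.

Fix $\theta>0$, and put $N=a+b$ and $\Delta=e^{\theta N}$. We may assume that $N$ is large and that $D\le N$. As in Lemma \ref{lem:hull}, we may also assume that $A$ and $B$ start at $o$. By Markov's inequality for a high moment, $|v|,|v'|\le\Delta$ outside an event of probability at most $r^N$, which we discard.

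If geodesics starting at $x$ and $y$ come within $D$ of each other, then they come within $D+O(\delta)$ at points lying within $d(x,y)+O(\delta)$ of $x$ and $y$ respectively. This is clear in a tree, and follows in general by tree approximation. So when $|h|\le4\Delta$, a union bound over $O(\Delta^2)$ pairs of points of $A$ and $B$ bounds the probability in \eqref{eq:rho} by $C^{1+D}\Delta^2r^N$. For any fixed geodesic $Z$, the same argument, after replacing $Z$ by two geodesics starting at $o$, gives
\begin{equation}\label{eq:one}
\P[d(vA,Z)\le D,\ |v|\le\Delta]\le C^{1+D}\Delta^2r^a.
\end{equation}
The analogous bound holds for $v'B$.

Now let $|h|>4\Delta$. If $d(vA,hv'B)\le D$, then by thinness of polygons one of $vA$ and $hv'B$ passes within $D+O(\delta)$ of the midpoint of $[o,ho]$. By symmetry, consider the case that $vA$ does. Apply \eqref{eq:one} to $v$ with $Z$ this midpoint, and then, given $v$, apply it to $v'$ with $Z=h^{-1}vA$. The resulting bound is $C^{1+D}\Delta^4r^N$.

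Thus $\rho\le re^{4\theta}$ for every $\theta>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Choose $r<r_1<\rho$. By Lemma \ref{lem:points}, $q_n(\epsilon n/4)>r_1^n$ for infinitely many $n$. Along these $n$, Lemma \ref{lem:birthday}(2) shows that, with probability tending to $1$, there are $i\ne j$ such that $(w^i_n)^{-1}w^j_n$ or $w_n^i(w_n^j)^{-1}$ moves some point by at most $\epsilon n/2$. The tuple is then not $\epsilon n$-Schottky.

Suppose that $\mu$ is symmetric. Then we have found $m\ge1$ and $x\in X$ with $\P[d(x,w_{2m}x)\le\epsilon m/4]\ge r_1^{2m}$. Concatenate such blocks, and require the leftover increments, which are even and bounded in number, to multiply to $1$. This gives $c>0$ such that, for all large $n$,
$$\P[d(w^1_no,w^2_no)\le\epsilon n/3]=\P[|w_{2n}|\le\epsilon n/3]\ge c\,r_1^{2n}.$$
So Lemma \ref{lem:birthday}(2) applies for all large $n$. The inner limit in \eqref{eq:formula} exists by supermultiplicativity. The last display shows that the right side of \eqref{eq:formula} is at least $\rho$, and \eqref{eq:rho} shows that it is at most $\rho$.
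\end{proof}

\section{Proof of Theorem \ref{th:surface}}
Let $G=\Mod(S)$, with the word metric $d_G$ given by the support of $\mu$. In this section, ``bounded'' and $O(1)$ refer to constants depending only on $S$, $\mu$ and the marking. There are finitely many orbits of curves and $\mu$ is symmetric, so $\rho_S$ is the norm of the Markov operator of $\mu$ on the $\ell^2$ space of the set of curves \cite{Woess}.

We must show that making little progress in $\C(S)$ is essentially no more likely than fixing a curve. Given a finite nonempty set $\A$ of curves, say that $m,m'\in G$ \emph{share a curve} if $m\A\cap m'\A\ne\emptyset$.

\begin{lemma}\label{lem:packing}
There is a finite set $\A$ with the following property. If $U\subset\Hull(x,y)$ and no two distinct elements of $U$ share a curve, then $|U|=O(d_S(x,y)+1)$.
\end{lemma}
\begin{proof}
Let $Y\subsetneq S$ and $m\in\Hull(x,y)$, and suppose that $d_Y(m,x)$ and $d_Y(m,y)$ both exceed a large constant $K_1$. Let $Z$ be cut by $\partial Y$, so that $Z$ overlaps or properly contains $Y$. If $d_Z(m,\partial Y)$ were large, then a geodesic from $\pi_Z(m)$ to one of $\pi_Z(x)$ and $\pi_Z(y)$ would stay far from $\pi_Z(\partial Y)$. By (S1), this would bound $d_Y(m,x)$ or $d_Y(m,y)$. So $d_Z(m,\partial Y)$ is bounded for all such $Z$. By (S2), we can choose $\A$ so that $\partial Y\subset m\A$ in this situation.

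Hence, for each proper $Y$, all but at most one element of $U$ projects within $K_1$ of $\pi_Y(x)$ or $\pi_Y(y)$. Thus there is a constant $K_2$ such that, for each proper $Y$, the set $U$ splits into three parts of $\pi_Y$-diameter at most $K_2$. Also $U$ splits into $O(d_S(x,y)+1)$ parts of $\pi_S$-diameter at most $K_2$.

Let $K_3$ be large. We claim that if $U'\subset U$ has $\pi_W$-diameter at most $K_2$, then $U'$ splits into boundedly many parts, each having $\pi_Y$-diameter at most $K_3$ for every $Y\subseteq W$. We induct on the complexity of $W$; the claim is trivial for annuli. Fix a geodesic in $\C(W)$ from $\pi_W(x)$ to $\pi_W(y)$. Suppose that $Y\subsetneq W$ and that $\pi_Y(U')$ has diameter greater than $K_3$. By (S1), $\partial Y$ is at bounded distance from $\pi_W(U')$ in $\C(W)$. Since $U'\subset\Hull(x,y)$, the distance $d_Y(x,y)$ is large, so by (S1) some vertex of the fixed geodesic does not cut $Y$. This vertex is at bounded distance from $\pi_W(U')$, and the geodesic has boundedly many such vertices. Therefore all such $Y$ are contained in boundedly many subsurfaces $W_i\subsetneq W$, namely the annular neighborhoods and complementary components of these vertices. Split $U'$ into boundedly many parts having $\pi_{W_i}$-diameter at most $K_2$ for every $i$. Apply the induction hypothesis to each $W_i$, and take a common refinement. This proves the claim.

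When $W=S$, the resulting parts have bounded diameter in $G$ by (S2), and so have bounded cardinality.
\end{proof}

\begin{lemma}\label{lem:curves}
For every $\eta>0$ there is $\epsilon>0$ such that $\P[d_S(1,w_n)\le\epsilon n]\le e^{\eta n}\rho_S^n$ for all large $n$.
\end{lemma}
\begin{proof}
Suppose that $d_S(1,w_n)\le\epsilon n$, and put $m_t=\kappa(1,w_t,w_n)\in\Hull(1,w_n)$. By (S3), consecutive $m_t$ are at bounded distance, and $m_0$ and $m_n$ are at bounded distance from $1$ and $w_n$ respectively. In each $\C(Y)$, the projection of $m_t$ is coarsely the point of a geodesic $[\pi_Y(1),\pi_Y(w_n)]$ nearest to $\pi_Y(w_t)$. Therefore
\begin{equation}\label{eq:between}
m_t\in\Hull(m_s,w_t)\qquad\text{for all }s,t,
\end{equation}
provided the constant $K$ defining $\Hull$ was chosen large enough.

Put $t_0=0$. While $t_i<n$, let $t$ be the last time at which $m_t$ shares a curve with $m_{t_i}$, and put $t_{i+1}=\min\{t+1,n\}$. This gives times $0=t_0<\dots<t_N=n$ such that no two of $m_{t_0},\dots,m_{t_{N-1}}$ share a curve. By Lemma \ref{lem:packing}, $N=O(\epsilon n+1)$. Moreover $m_{t_{i-1}}\alpha_i=m_{t_i}\beta_i$ for some curves $\alpha_i,\beta_i$ in a fixed finite set $\A'$.

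Given $t\ge1$ and curves $\alpha,\beta$, call $(c,u,c')\in G^3$ \emph{admissible} if $h=cu(c')^{-1}$ satisfies
$$h\beta=\alpha,\qquad d_G(1,h)\le C_0t,\qquad h\in\Hull(1,cu),\qquad h^{-1}\in\Hull(1,c'u^{-1}),$$
where $C_0$ bounds the distance between consecutive $m_t$. Put $c_i=m_{t_i}^{-1}w_{t_i}$ and $u_i=w_{t_{i-1}}^{-1}w_{t_i}$. Then $c_{i-1}u_ic_i^{-1}=m_{t_{i-1}}^{-1}m_{t_i}$. So by \eqref{eq:between}, the triple $(c_{i-1},u_i,c_i)$ is admissible for $(t_i-t_{i-1},\alpha_i,\beta_i)$.

Let $M(c,c')$ be the probability that $(c,w_t,c')$ is admissible for $(t,\alpha,\beta)$. We claim that, for some constants $C_1$ and $\xi$,
\begin{equation}\label{eq:norm}
\|M\|_{\ell^2(G)\to\ell^2(G)}\le(C_1t)^\xi\rho_S^t.
\end{equation}
For nonnegative $f,f'\in\ell^2(G)$, define functions on curves by
$$\bar f(\zeta)^2=\sum_{c^{-1}\alpha=\zeta}f(c)^2,\qquad\bar f'(\zeta)^2=\sum_{(c')^{-1}\beta=\zeta}f'(c')^2.$$
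These have the same norms as $f$ and $f'$. Fix $u$. By (S3), each $c$ has at most $(C_1t)^\xi$ admissible partners $c'$, and each $c'$ has at most that many partners $c$. If $(c,u,c')$ is admissible and $(c')^{-1}\beta=\zeta$, then $c^{-1}\alpha=u\zeta$. Applying the Cauchy--Schwarz inequality for each $u$ and $\zeta$ gives
$$\langle f,Mf'\rangle\le(C_1t)^\xi\sum_u\P[w_t=u]\sum_\zeta\bar f(u\zeta)\bar f'(\zeta)\le(C_1t)^\xi\rho_S^t\,\|f\|\,\|f'\|.$$
This proves \eqref{eq:norm}.

Now fix $N$ and the data $t_i,\alpha_i,\beta_i$, with corresponding operators $M_i$. The $u_i$ are independent, and $c_0,c_N$ lie in a fixed finite set. So these data occur with probability at most
$$\sum_{c_0,c_N}(M_1\cdots M_N)(c_0,c_N)\le O(1)\,(C_1n/N)^{\xi N}\rho_S^n,$$
by \eqref{eq:norm} and the inequality of arithmetic and geometric means. There are at most $\binom nN|\A'|^{2N}$ choices of data. Since $N=O(\epsilon n+1)$, the total is at most $e^{\eta n}\rho_S^n$ for small $\epsilon$ and large $n$.
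\end{proof}

\begin{proof}[Proof of Theorem \ref{th:surface}]
By \eqref{eq:formula}, Lemma \ref{lem:curves} gives $\rho\le\rho_S$. The reverse inequality holds because the stabilizer of a curve has bounded orbits in $\C(S)$. Statement (1) and the upper bounds in (3) now follow from Theorems \ref{th:main} and \ref{th:cc}.

Let $\alpha$ attain the maximum defining $\rho_S$, and let $\psi$ be the square of the Dehn twist about $\alpha$. There are an even $\ell$ and $c>0$ such that $w_\ell$ equals each of $1$ and $\psi$ with probability at least $c$. Any $g$ fixing $\alpha$ commutes with $\psi$, so at least one of $g$ and $g\psi$ has infinite order. Hence, with probability at least $c\,\P[w_{n-\ell}\alpha=\alpha]$, the element $w_n$ has infinite order and fixes $\alpha$. This gives the lower bounds in (3).

For (2), divide the walks into $n$ groups of at least $\lfloor k/n\rfloor$ each. We have
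$$\P[w^1_{n-\ell}\alpha=w^2_{n-\ell}\alpha]=\P[w_{2(n-\ell)}\alpha=\alpha]=\rho_S^{2n+o(n)}.$$
By Lemma \ref{lem:birthday}(2) with $D=0$, a given group contains $i\ne j$ with $w^i_{n-\ell}\alpha=w^j_{n-\ell}\alpha$, with probability tending to $1$. Given this, with probability at least $c^2$ the last $\ell$ increments of these two walks make $(w^i_n)^{-1}w^j_n$ an infinite order element fixing $\alpha$. The $n$ groups are independent, so $\Gamma(n,k)$ contains such an element with probability tending to $1$. Its extension is then not hyperbolic.
\end{proof}

\end{document}
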